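\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}_8}
\newcommand{\I}{\mathrm{I}}
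\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}

\title{Rational plane cubics through any eight points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brysiewicz, Gesmundo and Steiner stratified the space of eight-point configurations in the plane by quatroids and counted the rational cubics through a generic configuration of each stratum. We remove the genericity hypothesis. We refine their stratification so that the numbers of nodal and of cuspidal cubics are constant on strata, decide exactly which strata are nonempty, and compute their dimensions. This gives, for each quatroid, all counts that occur, with and without multiplicity, and it classifies the configurations lying on no rational cubic. The classification holds over every algebraically closed field of characteristic other than $2$ and $3$. It is independent of the field, except for three patterns of singular cubics which disappear in characteristic $5$ or $7$.
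\end{abstract}

\maketitle

\section{Introduction}

\noindent This article solves the interpolation problem posed by Brysiewicz, Gesmundo and Steiner \cite{BGS}:
\begin{equation*}
\textit{Given any eight distinct points of } \bbP^2_\bbC \textit{, count the rational cubics containing them.} \tag{Problem 1}
\end{equation*}
A \emph{rational} cubic is an irreducible singular one. Let $\calP$ be the space of configurations $\p=(p_1,\dots,p_8)$ of distinct points. We write $N_\p$ for the number of rational cubics through $\p$, and $d_\p$ for their number counted with multiplicity as zeros of the discriminant. Both are $12$ for generic $\p$.

The \emph{quatroid} $\calQ=(\calI,\calJ)$ of $\p$ lists the triples of points on a line and the sextuples on an irreducible conic. The configurations with quatroid $\calQ$ form a stratum $\calS_\calQ$. A configuration, or its quatroid, is \emph{B\'ezoutian} if no four points are on a line and no seven are on a conic. Other configurations lie on no irreducible cubic. By \cite{BGS} there are $544748$ B\'ezoutian quatroids, in $76$ orbits under $\mathfrak S_8$, and the main theorem of that paper \cite[Thm.~6.13]{BGS} gives the value $d_\calQ$ of $d_\p$ at a \emph{generic} point of each $\calS_\calQ$.

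The count can drop inside a stratum. In \cite[Sec.~7.2]{BGS} the authors predict that this happens only when a reducible cubic through $\p$ becomes a conic with a tangent line or an \emph{asterisk} (three concurrent lines). They leave open the description of these loci, and in particular of those where the count drops to zero. We confirm the prediction and determine all the loci.

\begin{theorem}\label{thm:intro}
Consider B\'ezoutian configurations in $\bbP^2_\bbC$.
\begin{enumerate}
\item Suppose that $\p$ has quatroid $\calQ=(\calI,\calJ)$ and lies on $r$ reducible cubics, of which $\delta_\p$ are conic+tangent pairs or asterisks. Then
\[
d_\p=d_\calQ-\delta_\p,\qquad d_\calQ=12-|\calI|-|\calJ|-r.
\]
\item Recording which reducible cubics are of these two kinds splits the $544748$ quatroid strata into exactly $4723440$ nonempty sets, on each of which $d_\p$ is constant.
\item For every $\calQ$, the values taken by $d_\p$ and by $N_\p$ on $\calS_\calQ$ are exactly those in Table~\ref{tab:big} of the Appendix. The value $0$ occurs for $32$ of the $76$ orbits, although it is the generic value for only $5$.
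\end{enumerate}
\end{theorem}

This is a consequence of our main result, Theorem~\ref{thm:main}. It concerns a finer stratification, which also records cuspidal cubics and cubics singular at one of the eight points. It gives a necessary and sufficient condition for a stratum to be nonempty, together with its dimension, in every characteristic other than $2$ and $3$. The answer cannot be read from the list of reducible cubics alone. For instance, in the numbering of \cite{BGS}, both $\calQ_5$ and $\calQ_{60}$ have four conic+line pairs and generic count $4$, but $d_\p$ takes the values $1,2,3,4$ on the first stratum and $0,2,3,4$ on the second.

In Section~\ref{sec:background} we pass from a pencil of cubics to a rational elliptic surface. In Section~\ref{sec:lattices} we view a quatroid as a set of roots in the lattice $\sE$, define the strata, and show that the nonemptiness of a stratum is a question about elliptic surfaces. Section~\ref{sec:obstructions} gives the obstructions, and Section~\ref{sec:constructions} constructs all unobstructed surfaces by deforming a short list of explicit ones. The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:conclusion} we list all certificates of non-rationality on at most eight points.

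\begin{remark}[Earlier work]
Encoding a configuration by the negative curves on its blow-up is the method of Geramita, Harbourne and Migliore \cite{GHM}, who determined in every characteristic which sets of negative curves occur for eight points. Those data do not see tangencies, asterisks or cusps, so they do not determine $d_\p$. We use the lattice classification of Dynkin \cite{Dyn} and Oguiso--Shioda \cite{OS}. Over $\bbC$, the possible lists of singular fibers of a rational elliptic surface were found by Persson \cite{Per} and Miranda \cite{Mir}, and equations for the surfaces with four singular fibers by Herfurtner \cite{Her}. Thus over $\bbC$ the existence of the unlabeled surfaces in Section~\ref{sec:constructions} is known. We give a direct proof because we also need dimensions and positive characteristic. No computer calculation is used, except that Table~\ref{tab:big} and its consequences rely on the list of quatroid orbits in \cite{BGS}.
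\end{remark}

\section{Background on cubics and elliptic surfaces}\label{sec:background}

From now on the ground field $\bbK$ is algebraically closed of characteristic different from $2$ and $3$. A \emph{weak del Pezzo surface} always has degree one: it is a smooth projective surface $X$ with $-K_X$ nef and $K_X^2=1$. We use the following standard facts \cite{Dem,SS}.

\begin{enumerate}
\item[(E1)] The blow-up $X_\p$ of $\p\in\calP$ is a weak del Pezzo surface if and only if $\p$ is B\'ezoutian. Every weak del Pezzo surface is an iterated blow-up of $\bbP^2$ at eight points. Its irreducible curves orthogonal to $K_X$ are the $(-2)$-curves.
\item[(E2)] The system $|-K_X|$ is a pencil with one base point. Blowing it up gives a rational elliptic surface $Y$ with zero section $O$, whose fibers are isomorphic to the members of the pencil. Every rational elliptic surface with a zero section arises in this way. The $(-2)$-curves of $X$ are the fiber components which miss $O$.
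\item[(E3)] $\Pic Y$ is the orthogonal sum of $K_X^\perp$ and the lattice spanned by $O$ and a fiber. Projection to $K_X^\perp$ identifies the group of sections with the quotient of $K_X^\perp$ by the span of the $(-2)$-curves \cite[Thm.~1.3]{Shi}.
\item[(E4)] $Y$ has a minimal Weierstrass equation
\[
y^2=x^3-3Ax+2B,\qquad \Delta=B^2-A^3,
\]
with binary forms $A,B$ of degrees $4,6$. A zero of $\Delta$ of order $m\le4$ gives a fiber $\I_m$ if $A$ does not vanish there. Otherwise $m=2,3,4$ and the fiber is $\II,\III,\IV$; the orders of $(A,B)$ are then at least $(1,1),(1,2),(2,2)$, respectively. Conversely, if all zeros of $\Delta$ have order at most $4$, the equation defines a rational elliptic surface.
\end{enumerate}
The fibers $\I_m$ are \emph{multiplicative} and the others are \emph{additive}. We write forms as polynomials in $t$, and $\calV\cong\bbK^{12}$ for the space of pairs $(A,B)$. A \emph{fiber list} is a multiset $F$ of symbols $\I_1,\dots,\I_4,\II,\III,\IV$ whose orders add up to $12$. The pairs with these singular fibers form a locally closed set $\calV_F\subseteq\calV$.

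Call a cubic through $\p$ \emph{pinned} if it is singular at some $p_i$. Call it \emph{degenerate} if it is cuspidal, a conic+tangent, or an asterisk.

\begin{proposition}\label{prop:fibers}
Let $\p$ be B\'ezoutian. Every singular cubic $C$ through $\p$ appears in the following table, which gives the corresponding fiber of $Y$.
\begin{center}
\begin{tabular}{|l|cccccc|}\hline
 & nodal & cuspidal & conic+secant & conic+tangent & triangle & asterisk\\ \hline
not pinned & $\I_1$ & $\II$ & $\I_2$ & $\III$ & $\I_3$ & $\IV$\\
pinned & $\I_2$ & $\III$ & $\I_3$ & $\IV$ & $\I_4$ & impossible\\ \hline
\end{tabular}
\end{center}
The multiplicity of $C$ as a zero of the discriminant on the pencil is the order of $\Delta$ at this fiber.
\end{proposition}
\begin{proof}
The cubic $C$ is reduced, since two lines contain at most six of the points. Intersecting with a smooth member of the pencil gives $\sum_i\operatorname{mult}_{p_i}C\le9$. So a pinned cubic has a double point at one $p_i$ and is smooth at the others. The member of $|-K_{X_\p}|$ given by $C$ is its strict transform, together with the exceptional curve over $p_i$ in the pinned case. This gives the table.

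The invariants of degrees $4$ and $6$ of a smooth ternary cubic, suitably scaled, are the coefficients $A,B$ of a Weierstrass equation of its Jacobian, and $B^2-A^3$ is a nonzero constant times its discriminant \cite[Thm.~4.4]{Fis}. The generic member of the pencil has a rational point, so restricting the invariants to the pencil gives a Weierstrass equation of $Y$ with $(A,B)\in\calV$. It is minimal: otherwise it would reduce to an equation with constant coefficients, and $Y$ would not be rational.
\end{proof}

\section{Quatroids and root lattices}\label{sec:lattices}

\subsection{The type of a configuration}
Let $\Lambda=\Pic X_\p$ have its usual basis $h,e_1,\dots,e_8$ and put $\kappa=3h-\sum e_i$. Then $\kappa^\perp$ is the negative definite lattice $\sE$, and its Weyl group $\mathsf W$ is the group of isometries of $\Lambda$ fixing $\kappa$. The roots of degree zero are the $e_i-e_j$. Those of positive degree are
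\[
\ell_I=h-\sum_{i\in I}e_i\quad(|I|=3),\qquad q_J=2h-\sum_{j\in J}e_j\quad(|J|=6),\qquad c_i=\kappa-e_i.
\]
A \emph{diagram} is a set $\Sigma$ of roots of positive degree such that $\alpha\cdot\beta\geq0$ for all distinct $\alpha,\beta\in\Sigma$. We regard it as a graph, joining $\alpha$ and $\beta$ when $\alpha\cdot\beta=1$. The edges therefore come from disjoint triples, and from a triple and a sextuple with exactly one common index.

For B\'ezoutian $\p$, the classes of the $(-2)$-curves of $X_\p$ form a diagram $\Sigma_\p$. It consists of the $\ell_I$ and $q_J$ given by the quatroid $\calQ$ of $\p$, and of $c_i$ if a rational cubic is pinned at $p_i$. We identify $\calQ$ with the diagram $\{\ell_I\}_{I\in\calI}\cup\{q_J\}_{J\in\calJ}$.

\begin{lemma}\label{lem:diagram}
A diagram is a base of a root system whose components are $\sA_1$, $\sA_2$ and at most one $\sA_3$. It contains at most one $c_i$. Such a $c_i$ is isolated, and $i$ lies in none of the triples and sextuples of the diagram.
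\end{lemma}
\begin{proof}
Roots in an open half-space with pairwise non-acute angles are linearly independent and form a base. The sum of a component is a root, so it has degree at most $3$. Since $c_i\cdot c_j\ne0$ for all $i,j$, at most one component has a sum of degree $3$. Finally, $c_i\cdot\ell_I=-1$ for $i\in I$, and $c_i\cdot q_J=-1$ for $i\in J$.
\end{proof}

For a diagram $\Sigma$, let $G_\Sigma$ be the torsion subgroup of $\sE/\bbZ\Sigma$, and put
\[
d_\Sigma=12-|\Sigma|-\#\{\text{components of }\Sigma\}.
\]
We take this as the definition of $d_\calQ$, and check in Section~\ref{sec:main} that it is the generic value of $d_\p$.

\begin{definition}
The \emph{type} of a B\'ezoutian configuration $\p$ is the triple $(\Sigma_\p,T,u)$, where $T$ is the set of components of $\Sigma_\p$ whose cubic is degenerate, and $u$ is the number of cuspidal cubics through $\p$ which are not pinned. The configurations of type $\tau$ form the \emph{stratum} $\calS_\tau$.
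\end{definition}

Here we use (E2): the components of $\Sigma_\p$ correspond to the reducible fibers, hence to the cubics that are reducible or pinned. For a triple $\tau=(\Sigma,T,u)$ we always write $v$ and $w$ for the numbers of components $\sA_1$ and $\sA_2$ in $T$. Its fiber list $F_\tau$ consists of $\II^u\,\III^v\,\IV^w$, one $\I_{r+1}$ for each component $\sA_r$ not in $T$, and $d_\Sigma-|T|-2u$ copies of $\I_1$.

\begin{proposition}\label{prop:count}
If $\p$ has quatroid $\calQ$ and type $\tau=(\Sigma,T,u)$, then its fiber list is $F_\tau$, and
\[
d_\p=d_\calQ-\delta_\p,\qquad N_\p=d_\calQ-|T|-u-|\Sigma\setminus\calQ|,
\]
where $\delta_\p$ is the number of components of $\calQ$ in $T$. Exactly $u+|T|-\delta_\p$ of the rational cubics through $\p$ are cuspidal.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:fibers}, the cubic of a component $\sA_r$ has multiplicity $r+2$ if it is degenerate and $r+1$ otherwise. The remaining singular cubics are unpinned cuspidal and nodal cubics, of multiplicities $2$ and $1$. The multiplicities add up to $12$, and the reducible cubics are those of the components of $\calQ$. This gives $F_\tau$ and $d_\p$. For $N_\p$, use $d_\Sigma=d_\calQ-2|\Sigma\setminus\calQ|$.
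\end{proof}

\subsection{Admissible triples}
It remains to decide which triples are types. By \cite[Table~11]{Dyn} and \cite{OS}, the root sublattices of $\sE$ whose components are as in Lemma~\ref{lem:diagram} form $30$ orbits under $\mathsf W$. An orbit is determined by the Dynkin type and the torsion group $G$ of the quotient, and the orbits are the following.
\begin{equation}\label{eq:lattices}
\begin{array}{ll}
G=0: & n_1\sA_1+n_2\sA_2+n_3\sA_3\ \text{ with }\ n_1+n_2+2n_3\le4,\ \ n_2+n_3\le2,\ \ n_3\le1;\\[2pt]
G=\bbZ/2: & (4\sA_1)',\ \ 5\sA_1,\ \ \sA_2+4\sA_1,\ \ (\sA_3+2\sA_1)',\ \ \sA_3+3\sA_1,\ \ \sA_3+\sA_2+2\sA_1;\\[2pt]
G=\bbZ/3: & 3\sA_2,\ \ 3\sA_2+\sA_1;\\[2pt]
G\text{ not cyclic}: & 6\sA_1,\ \ \sA_3+4\sA_1,\ \ 4\sA_2,\ \ 7\sA_1,\ \ 8\sA_1.
\end{array}
\end{equation}
Only the Dynkin types $4\sA_1$ and $\sA_3+2\sA_1$ appear twice. In the last row $d_\Sigma=0,0,0,-2,-4$.

If $G_\Sigma=\bbZ/2$, there is a unique nonempty subset of $\Sigma$ whose sum is divisible by $2$, called the \emph{even subset}. An isolated root of $\Sigma$ belongs to it if and only if it has odd product with some vector of $\sE\cap\mathbb Q\Sigma$.

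\begin{definition}\label{def:admissible}
The \emph{flexible} components of $\Sigma$ are all components $\sA_1$ and $\sA_2$ if $G_\Sigma=0$, the components $\sA_1$ in the even subset if $G_\Sigma=\bbZ/2$, the components $\sA_2$ if $G_\Sigma=\bbZ/3$, and none otherwise. A triple $\tau=(\Sigma,T,u)$, consisting of a diagram, a set of its components and an integer $u\geq0$, is \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item All members of $T$ are flexible, and $|T|+2u\le d_\Sigma$.
\item If $G_\Sigma=0$, then either $u+2w=6$ or
\begin{equation}\label{eq:degrees}
u+v+2w\le4\quad\text{and}\quad u+2v+2w\le6.
\end{equation}
\item If $G_\Sigma=\bbZ/2$, then $u=0$ and $v\ne3$. If $G_\Sigma=\bbZ/3$, then $u=0$ and $w\neq2$.
\item In characteristic $5$, $F_\tau$ is neither $\IV\,\III\,\I_3\,\I_2$ nor $\IV\,\III\,\I_4\,\I_1$. In characteristic $7$, it is not $\III\,\II\,\I_4\,\I_3$.
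\end{enumerate}
\end{definition}

\subsection{From surfaces to configurations}
A \emph{marking} of a weak del Pezzo surface $X$ is an isometry $\phi\colon\Lambda\to\Pic X$ with $\phi(\kappa)=-K_X$. The next two lemmas allow one surface to serve for every diagram with the right lattice, and for every choice of $T$ with the right $v$ and $w$.

\begin{lemma}\label{lem:contract}
Suppose that a marking $\phi$ maps a diagram $\Sigma$ onto the set of classes of $(-2)$-curves of $X$. Then $X$ is the blow-up of a B\'ezoutian configuration, and $\phi$ is its natural marking.
\end{lemma}
\begin{proof}
By Riemann--Roch, $e=\phi(e_i)$ is effective. Since $-K_X$ is nef and $-K_X\cdot e=1$, we have $e=E+Z$, where $E$ is an irreducible curve with $-K_X\cdot E=1$ and $Z$ is a sum of $(-2)$-curves. Every root of positive degree has nonnegative product with $e_i$, so $e\cdot Z\ge0$. By adjunction,
\[
-1\le E^2=-1-2e\cdot Z+Z^2.
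\]
Hence $Z^2\geq0$ and $Z=0$. So the $\phi(e_i)$ are eight disjoint $(-1)$-curves. Contracting them gives a smooth rational surface of Picard number one, that is, $\bbP^2$. The relation $3h=\kappa+\sum e_i$ shows that $\phi(h)$ is the class of a line.
\end{proof}

\begin{lemma}\label{lem:symmetry}
Let $T$ and $T'$ be sets of flexible components of $\Sigma$ with the same $v$ and $w$. Then some element of $\mathsf W$ preserves $\Sigma$ and maps $T$ to $T'$.
\end{lemma}
\begin{proof}
An element preserving $\bbZ\Sigma$ can be made to preserve $\Sigma$ by composing it with an element of the Weyl group of $\Sigma$, which preserves each irreducible summand. Flexibility depends only on the summand. It therefore suffices to permute the summands of one lattice in each orbit of \eqref{eq:lattices}.

\emph{Case $G=0$, $d_\Sigma\geq3$.} The roots $e_1-e_2,\dots,e_7-e_8,-c_8$ span a lattice $\sA_8$ with Weyl group $\mathfrak S_9$. Represent each component $\sA_r$ by a block of $r+1$ letters, the blocks being disjoint. This takes $12-d_\Sigma\leq9$ letters. For $4\sA_1$ and $\sA_3+2\sA_1$, use the first eight letters, so that the sublattice is primitive. The group $\mathfrak S_9$ permutes blocks of equal size arbitrarily.

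\emph{Case $G=0$, $d_\Sigma<3$.} The lattice is $2\sA_2+2\sA_1$. Take the quatroid
\[
(\{123,145,267,468\},\{135678,234578\}).
\]
The permutation $(24)(35)(78)$ exchanges only the two components $\sA_2$, and $(12)(46)(57)$ exchanges only the two components $\sA_1$.

\emph{Case $G=\bbZ/2$, without $\sA_3$.} Take the even set $\ell_{123},\ell_{145},\ell_{246},\ell_{356}$ together with a subset of $\{e_7-e_8,c_7\}$. The four triples are the sides of a complete quadrilateral, so every permutation of them is induced by a permutation of $1,\dots,6$.

\emph{Case $G=\bbZ/2$, with $\sA_3$.} Work in $\mathsf D_8\subset\sE$, with roots $\pm\eps_i\pm\eps_j$. Take $\eps_1-\eps_2$, the even set $\eps_2\pm\eps_3,\ \eps_4\pm\eps_5$, and a subset of $\{\eps_6-\eps_7,\eps_7-\eps_8\}$. Changing the signs of $\eps_3$ and $\eps_5$ exchanges the two flexible components $\eps_4\pm\eps_5$.

\emph{Case $G=\bbZ/3$.} Take the triples $123,145,167,248,368,578$, with or without the sextuple $234567$. The permutation $(265)(374)$ permutes the three components $\sA_2$ cyclically.
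\end{proof}

\section{The types of configurations: obstructions}\label{sec:obstructions}

In this section we show that every type is admissible. We begin with the restrictions imposed by torsion sections, which follow from the usual normal forms.

\begin{lemma}\label{lem:torsion}
Let $Y$ be given by a point of $\calV_F$, where the additive part of $F$ is $\II^u\,\III^v\,\IV^w$.
\begin{enumerate}
\item If $Y$ has a section $P$ of order $2$, then $u=w=0$ and $v\ne3$. In each fiber $\III$, the sections $P$ and $O$ meet different components.
\item If $Y$ has a section of order $3$, then $u=v=0$ and $w\ne2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinates of the section are polynomial, because the relevant division polynomial has constant leading coefficient. Moving the section to $x=y=0$, and in the second case its tangent to $y=0$, we obtain, with $\Delta$ up to a constant,
\begin{align}
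y^2&=x(x^2+2ax+b), & \Delta&=b^2(a^2-b), & \deg a&=2,\ \deg b=4,\label{eq:two}\\
y^2+3axy+by&=x^3, & \Delta&=b^3(a^3-b), & \deg a&=1,\ \deg b=3.\label{eq:three}
\end{align}
The form $A$ is proportional to $4a^2-3b$ and to $a(9a^3-8b)$, respectively. In both cases the additive fibers are therefore the common zeros of $a$ and $b$. Such a zero is a simple zero of $b$, since $\Delta$ has order at most $4$ there. So the fiber is $\III$ in \eqref{eq:two} and $\IV$ in \eqref{eq:three}. There are at most $\deg a$ such fibers if $a\neq0$, and exactly $\deg b$ if $a=0$. Finally, $P$ passes through the singular point of each additive fiber of \eqref{eq:two}, so in $Y$ it meets the component which misses $O$.
\end{proof}

For condition (d) we use the differentiation trick of Atkin and Swinnerton-Dyer \cite{ASD}. Suppose that $A,B\ne0$ and that the fiber at infinity is not additive. Let $U,V,W$ be squarefree polynomials whose zeros are the fibers $\II,\III,\IV$, respectively. By (E4) there are polynomials $f,g$ with
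\begin{equation}\label{eq:factor}
A=UVW^2f,\quad B=UV^2W^2g,\quad \Delta=U^2V^3W^4M,\quad\text{where } M=Vg^2-UW^2f^3.
\end{equation}

\begin{lemma}\label{lem:exceptions}
The three fiber lists in Definition~\ref{def:admissible}(d) do not occur in the characteristics named there.
\end{lemma}
\begin{proof}
Place one multiplicative fiber $\I_m$ at $0$ and the other, $\I_n$, at $\infty$. After scaling, $U,V,W,f,g$ are monic and nonzero at $0$, and $M$ is a nonzero multiple of $t^m$. Thus $\theta=t\frac{d}{dt}-m$ kills $M$. The polynomial $\theta(Vg^2)=\theta(UW^2f^3)$ has degree $m+n$ and leading coefficient $n$. It is divisible by the coprime polynomials $g$ and $Wf^2$, whose degrees add up to $m+n$. Writing $V=t+c$, we obtain
\begin{equation}\label{eq:theta}
ng=\frac{\theta(UW^2f^3)}{Wf^2},\qquad nWf^2=tg+(t+c)(2tg'-mg).
\end{equation}

For $\IV\,\III\,\I_3\,\I_2$, take $m=2$, $W=t+a$ and $f=t+b$. The first identity gives $3g=3t^2+at-2ab$. The coefficients of $t$ and $1$ in the second give $16a+9b=0$ and $9b=4c$. Hence $c=-4a$.

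For $\IV\,\III\,\I_4\,\I_1$, take $m=4$ with the same notation. Then $g=t^2-(a+2b)t-4ab$. The same two coefficients give $b^2=10ab+2c(a+2b)$ and $b=16c$. Hence $32c=27a$.

For $\III\,\II\,\I_4\,\I_3$, take $m=3$, $U=t+a$ and $f=t^2+bt+b_0$. Then $4g=4t^3+(3a+b)t^2-2b_0t-3ab_0$. The coefficients of $t^3$ and $t$ in the second identity of \eqref{eq:theta} give $a+2c=5b$ and $3a+c=16b$. Hence $a=-27c$.

In characteristics $5$, $5$ and $7$, respectively, these relations say that $a=c$. This is impossible, as $-a$ and $-c$ are the positions of two different fibers.
\end{proof}

\begin{proposition}\label{prop:necessary}
The type of a B\'ezoutian configuration is admissible.
\end{proposition}
\begin{proof}
The inequality in (a) says that the number of fibers $\I_1$ is nonnegative. It forces $T=\emptyset$ when $G_\Sigma$ is not cyclic. By Proposition~\ref{prop:fibers}, $T$ never contains a component $\sA_3$.

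By (E3), $G_\Sigma$ is the group of torsion sections. So Lemma~\ref{lem:torsion} gives (c), and it gives flexibility when $G_\Sigma=\bbZ/3$. If $G_\Sigma=\bbZ/2$, each member of $T$ is an isolated root $\alpha$ with $P\cdot\alpha=1$. The projection of $P$ to $\sE$ lies in $\mathbb Q\Sigma$, so $\alpha$ is flexible.

Suppose that $G_\Sigma=0$. Then $B\ne0$, since otherwise $x=y=0$ would be a section of order $2$. If $A\ne0$, counting the zeros of $A$ and $B$ gives \eqref{eq:degrees}. If $A=0$, then $\Delta=B^2$ and $u+2w=6$. This proves (b), and (d) is Lemma~\ref{lem:exceptions}.
\end{proof}

\section{The types of configurations: constructions}\label{sec:constructions}

\subsection{Deforming singular fibers independently}
A \emph{move} on a fiber list is one of the replacements
\begin{gather*}
\I_{m+n}\to\I_m\,\I_n,\qquad \II\to\I_1\,\I_1,\qquad \III\to\I_2\,\I_1,\qquad \III\to\II\,\I_1,\\
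\IV\to\I_3\,\I_1,\qquad \IV\to\II\,\II,\qquad \IV\to\II\,\I_2.
\end{gather*}

\begin{proposition}\label{prop:deform}
Let $F$ be a fiber list with $s$ entries, at least one of them multiplicative, and suppose that $\calV_F\neq\emptyset$.
\begin{enumerate}
\item $\calV_F$ has pure dimension $s$.
\item If $F'$ is obtained from $F$ by a move, then $\calV_F\subseteq\overline{\calV_{F'}}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(A,B)\in\calV_F$, and choose $t$ so that the singular fibers lie at finite points $t_1,\dots,t_s$. The Jacobian matrix of the two binary forms defines a map of sheaves $\calO(1)^2\to\calO(4)\oplus\calO(6)$ on $\bbP^1$. By Euler's relation, its image $\mathcal E$ is generated on the affine line by $(A',B')$ and $(2A,3B)$. At a multiplicative fiber the function $\Delta/A^3$ has a zero of order at most $4$, so its derivative $B(2AB'-3A'B)/A^4$ is not identically zero. Hence the map is injective with torsion cokernel. Since $H^1(\calO(1))=0$, the natural map
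\begin{equation}\label{eq:onto}
\calV\longrightarrow\bigoplus_{i=1}^s\bbK[[z]]^2/\mathcal E_i
\end{equation}
is surjective. In the $i$-th summand, $z=t-t_i$ and $\mathcal E_i$ is the completed stalk of $\mathcal E$.

\noindent\underline{Part (1)}: In $\calV\times\bbK^s$, with coordinates $(A,B,t_1,\dots,t_s)$, impose that $\Delta$ vanish to order at least $m$ at $t_i$ for each entry $\I_m$. For each additive entry, impose the orders of $(A,B)$ listed in (E4). These are $12$ equations. The differential of the $i$-th group of equations is
\[
(\dot A,\dot B,\dot t_1,\dots,\dot t_s)\longmapsto(\dot A,\dot B)+\dot t_i\,(A',B')\ \in\ \bbK[[z]]^2/\mathcal N_i.
\]
Here $\mathcal N_i=\{(\alpha,\beta): z^m\mid 2B\beta-3A^2\alpha\}$ for $\I_m$, and $\mathcal N_i=(z)\oplus(z)$, $(z)\oplus(z^2)$, $(z^2)\oplus(z^2)$ for $\II,\III,\IV$. In each case $\mathcal N_i$ contains $(2A,3B)$ and $z(A',B')$, so $\mathcal E_i\subseteq\mathcal N_i+\bbK\,(A',B')$. By \eqref{eq:onto}, the $12$ equations have independent differentials. Their zero set is thus smooth of dimension $s$ at our point. Near this point it parametrizes the elements of $\calV_F$ with an ordering of their singular fibers, which proves (1).

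\noindent\underline{Part (2)}: We first perform the move locally. After a substitution $x\mapsto\mu x+r$ over $\bbK[[z]]$ with $\mu$ a unit, and division by $\mu^3$, the cubic $x^3-3Ax+2B$ becomes the specialization at $\eps=0$ of the cubic $\Phi$ in the table below. Here $\alpha,\gamma\in\bbK[[z]]$ and $\gamma$ is a unit.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Move & $\Phi$ & Singular fibers\\ \hline
$\I_{m+n}\to\I_m\I_n$ & $x^3+x^2+z^m(z-\eps)^n\gamma$ & $z=0$, $z=\eps$\\
$\II\to\I_1\I_1$ & $x^3+(z\alpha+\eps)x+z$ & $z=\pm\sqrt{-4\eps^3/27}+\cdots$\\
$\III\to\I_2\I_1$ & $x^3+\eps x^2+zx+z^2\alpha$ & $\I_2$ at $z=0$\\
$\III\to\II\,\I_1$ & $x^3+zx+z^2\alpha+\eps z$ & $\II$ at $z=0$\\
$\IV\to\I_3\I_1$ & $x^3+z^2\alpha x+(z+\eps x)^2$ & $\I_3$ at $z=0$\\
$\IV\to\II\,\II$ & $x^3+z(z-\eps)(\alpha x+1)$ & $z=0$, $z=\eps$\\
$\IV\to\II\,\I_2$ & $x^3+3\eps^2x^2+z\bigl(3\eps+(z-\eps^3)\alpha\bigr)x+z^2$ & $\II$ at $z=\eps^3$, $\I_2$ at $z=0$\\ \hline
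\end{tabular}
\end{center}
We consider values of $z$ of positive valuation in an algebraic closure $\Omega$ of $\bbK((\eps))$. By Weierstrass preparation, the discriminant of $\Phi$ has as many such zeros as the order of the original fiber. A fiber is additive exactly when $\Phi$ has a triple root. In the third and fifth rows the discriminant begins with $\eps^2(1-4\eps\alpha(0))z^2$ and $4\eps^3(1+\eps^2\alpha(0))z^3$. In the last row $\Phi=(x+\eps^2)^3$ at $z=\eps^3$, and $z^2$ divides the discriminant. The other entries of the last column are immediate. In rows three to five one simple zero remains, and it is a fiber $\I_1$.

Now we globalize by the usual order-by-order argument. Undoing the substitution and completing the cube turns $\Phi$ into a deformation $(A_i,B_i)\in\bbK[[z,\eps]]^2$ of the germ of $(A,B)$ at the chosen fiber. At the other $t_i$, let $(A_i,B_i)$ be the constant deformation. We claim that there are a deformation $(\mathbf A,\mathbf B)\in\calV\otimes\bbK[[\eps]]$ of $(A,B)$ and series $\mu_i\equiv1$, $\zeta_i\equiv z \pmod\eps$ in $\bbK[[z,\eps]]$ such that
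\[
\bigl(\mu_i^2\,\mathbf A(t_i+\zeta_i),\ \mu_i^3\,\mathbf B(t_i+\zeta_i)\bigr)=(A_i,B_i)\qquad(i=1,\dots,s).
\]
Suppose that this holds modulo $\eps^k$, with $k\geq1$. Adding $\eps^k(\dot A,\dot B)$, $\eps^k\dot\mu_i$, $\eps^k\dot\zeta_i$ to the unknowns changes the left side, modulo $\eps^{k+1}$, by
\[
\eps^k\bigl[(\dot A,\dot B)+\dot\mu_i(2A,3B)+\dot\zeta_i(A',B')\bigr].
\]
By \eqref{eq:onto}, this can cancel the errors at all the $t_i$ at once, which proves the claim. Each $\zeta_i$ is an invertible change of coordinate, so $(\mathbf A,\mathbf B)$ is an $\Omega$-point of $\calV_{F'}$. It specializes to $(A,B)$.
\end{proof}

\subsection{Existence of the surfaces}

\begin{proposition}\label{prop:exist}
For every admissible $\tau=(\Sigma,T,u)$ there is a rational elliptic surface with fiber list $F_\tau$ whose group of torsion sections is $G_\Sigma$.
\end{proposition}
\begin{proof}
By \eqref{eq:lattices} and (E3), the fiber list determines the torsion group unless the Dynkin type is $4\sA_1$ or $\sA_3+2\sA_1$. Only for these two types must we also control the sections of order $2$.

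\emph{Case $G_\Sigma$ not cyclic.} The surface $y^2=x(x-t^2)(x-b)$, with $b$ a general quadratic, has fibers $\I_4\,\I_2^4$, and a move gives $\I_2^6$. Equation \eqref{eq:three} with $a=t$, $b=t^3-1$ gives $\I_3^4$.

\emph{Case $G_\Sigma=\bbZ/3$.} Equation \eqref{eq:three} with $a=0$ and $b$ squarefree gives $\IV^3$. With $a=t$, $b=t^3-t$ it gives a surface $Y_0$ with fibers $\IV\,\I_3^2\,\I_2$. The moves $\IV\to\I_3\I_1$ and $\I_2\to\I_1\I_1$ give the remaining lists.

\emph{Case $G_\Sigma=\bbZ/2$.} In \eqref{eq:two}, the choice $a=(t+1)(t-2)$, $b=t^2(t+1)(t-3)$ gives $\III\,\I_4\,\I_3\,\I_2$, and the choice $a=t^2-1$, $b=t^2(t^2-1)$ gives $\III^2\,\I_4\,\I_2$. The moves $\I_4\to\I_2\I_2$ and $\III\to\I_2\I_1$ then give all lists except those of $(4\sA_1)'$ and $(\sA_3+2\sA_1)'$.

For these two, take $b$ with zeros of orders $(1,1,1,1)$ or $(2,1,1)$. If $v=4$, take $a=0$. If $v\le2$, take $a\ne0$ such that $V=\gcd(a,b)$ vanishes at exactly $v$ simple zeros of $b$ and nowhere else. The pencil spanned by $a^2/V$ and $b/V$ has no base points, and it is separable because its degree is $2$, $3$ or $4$. After scaling $a$ by a general constant, $(a^2-b)/V$ is therefore squarefree and prime to $b$. Then \eqref{eq:two} has the required fibers and a section of order $2$.

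\emph{Case $G_\Sigma=0$.} If $u+2w=6$, then $F_\tau=\II^u\,\IV^w$. Take $A=0$, and $B$ with $u$ simple and $w$ double zeros.

Assume now \eqref{eq:degrees}. We start from $Y_0$ and the surfaces $Y_1,\dots,Y_{12}$ defined by \eqref{eq:factor} and Table~\ref{tab:seeds}. In each row, $UVW$ is squarefree, $M$ is prime to $A$, and $\deg A=4$; the discriminants and resultants involved have no prime factor other than $2$ and $3$. The fibers can therefore be read from $\Delta=U^2V^3W^4M$, the fiber at infinity being $\I_{12-\deg\Delta}$. They are as stated, except that $\deg M$ drops for $Y_8,Y_9$ in characteristic $5$ and for $Y_{11}$ in characteristic $7$.

\begin{table}[htbp]
\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|l|ccccc|c|}\hline
 & Fibers & $U$ & $V$ & $W$ & $f$ & $g$ & $M$\\ \hline
$Y_1$ & $\IV^2\,\I_2^2$ & $1$ & $1$ & $t^2-1$ & $1$ & $t^2+1$ & $4t^2$\\
$Y_2$ & $\IV\,\II^2\,\I_4$ & $t^2+2$ & $1$ & $t$ & $1$ & $t^2+1$ & $1$\\
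$Y_3$ & $\IV\,\III\,\II\,\I_3$ & $t-3$ & $t+1$ & $t$ & $1$ & $t-2$ & $4$\\
$Y_4$ & $\IV\,\III^2\,\I_2$ & $1$ & $t^2-1$ & $t$ & $1$ & $1$ & $-1$\\
$Y_5$ & $\III^3\,\I_3$ & $1$ & $t^3-1$ & $1$ & $t$ & $1$ & $-1$\\
$Y_6$ & $\III^2\,\II\,\I_4$ & $3t-4$ & $3t^2+2t+1$ & $1$ & $t$ & $t-1$ & $1$\\
$Y_7$ & $\III^2\,\I_3^2$ & $1$ & $t^2-2t-2$ & $1$ & $t^2-1$ & $t^2+t+1$ & $-(2t+1)^3$\\
$Y_8$ & $\IV\,\III\,\I_4\,\I_1$ & $1$ & $t-12$ & $t-10$ & $t$ & $t^2-4t-6$ & $-108(5t+4)$\\
$Y_9$ & $\IV\,\III\,\I_3\,\I_2$ & $1$ & $t-4$ & $t+5$ & $t$ & $t^2+7t+16$ & $-4(5t+16)^2$\\
$Y_{10}$ & $\IV\,\II\,\I_4\,\I_2$ & $4(t+2)$ & $1$ & $t-1$ & $t$ & $2t^3-3t+2$ & $(3t-2)^2$\\
$Y_{11}$ & $\III\,\II\,\I_4\,\I_3$ & $4(t+16)$ & $t$ & $1$ & $t^2+4t-3$ & $2t^3+28t^2+35t+126$ & $27(7t+4)^3$\\
$Y_{12}$ & $\II^3\,\I_3^2$ & $-t(8t^2+3)$ & $1$ & $1$ & $t$ & $3t^2+1$ & $(2t^2+1)^3$\\ \hline
\end{tabular}
\caption{Solutions of $Vg^2-UW^2f^3=M$.}\label{tab:seeds}
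\end{table}

None of $Y_0,\dots,Y_{12}$ has a section of order $2$: this follows from Lemma~\ref{lem:torsion} for $Y_6$ and from \eqref{eq:lattices} for the others. The pairs $(A,B)$ for which $x^3-3Ax+2B$ factors as $(x-r)(x^2+rx+b)$ form a closed subset of $\calV$. Indeed, the map $(r,b)\mapsto(A,B)$ is weighted homogeneous and vanishes only at the origin, so it is finite. By Proposition~\ref{prop:deform}(2), every list obtained from that of some $Y_j$ by moves is therefore realized without a section of order $2$.

It remains to see that $F_\tau$ is such a list. Its multiplicative fibers form a partition of $12-2u-3v-4w$ into parts of size at most $4$. The next table covers the twenty solutions of \eqref{eq:degrees}. For each of them, the inequalities in the first row of \eqref{eq:lattices} force the partition to refine one of those shown. Each partition shown is reached from the indicated surface by at most two moves on additive fibers.
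\begin{center}\small
\begin{tabular}{|l|l||l|l|}\hline
$(u,v,w)$ & Partitions & $(u,v,w)$ & Partitions\\ \hline
$(0,0,2)$ & $22\ (Y_1)$ & $(1,0,1)$ & $42\ (Y_{10})$\\
$(2,0,1)$, $(4,0,0)$ & $4\ (Y_2)$ & $(3,0,0)$ & $42\ (Y_{10})$, $33\ (Y_{12})$\\
$(1,1,1)$, $(3,1,0)$ & $3\ (Y_3)$ & $(1,1,0)$ & $43\ (Y_{11})$\\
$(0,2,1)$, $(2,2,0)$ & $2\ (Y_4)$ & $(0,0,1)$ & $4211\ (Y_{10})$, $3221\ (Y_1)$\\
$(0,3,0)$ & $3\ (Y_5)$ & $(2,0,0)$ & $431\ (Y_2)$, $422\ (Y_{10})$, $332\ (Y_0)$\\
$(1,2,0)$ & $4\ (Y_6)$ & $(0,1,0)$ & $4311\ (Y_8\text{ or }Y_{11})$, $3321\ (Y_7)$\\
$(0,1,1)$ & $41\ (Y_8)$, $32\ (Y_9)$ & $(1,0,0)$ & $4321\ (Y_{10})$, $3322\ (Y_0)$\\
$(2,1,0)$ & $41\ (Y_6)$, $32\ (Y_3)$ & $(0,0,0)$ & $432111\ (Y_{10})$, $332211\ (Y_1)$\\
$(0,2,0)$ & $411\ (Y_6)$, $33\ (Y_7)$ & & \\ \hline
\end{tabular}
\end{center}
Refinements are reached by the moves $\I_{m+n}\to\I_m\I_n$. Two entries need a substitute in small characteristic. In characteristic $5$, for $(0,1,1)$, condition (d) leaves only the refinements of $311$ and $221$, which are reached from $Y_3$ and $Y_4$. In characteristic $7$, for $(1,1,0)$, it leaves only the refinements of $421$, $331$ and $322$, which are reached from $Y_6$, $Y_3$ and $Y_9$.
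\end{proof}

\section{The number of rational cubics through every configuration}\label{sec:main}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $\bbK$ be algebraically closed of characteristic different from $2$ and $3$, and let $\tau=(\Sigma,T,u)$. The stratum $\calS_\tau$ is nonempty if and only if $\tau$ is admissible. In that case it is locally closed of pure dimension
\[
\dim\calS_\tau=\begin{cases}16-|\Sigma|-|T|-u&\text{if }2u+3v+4w<12,\\ 17-|\Sigma|-|T|-u&\text{if }2u+3v+4w=12,\end{cases}
\]
and the numbers of nodal and cuspidal cubics through each of its points are given by Proposition~\ref{prop:count}.
\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. Conversely, let $\tau$ be admissible, take the surface of Proposition~\ref{prop:exist}, and let $X$ be the contraction of its zero section. The $(-2)$-curves of $X$ span a lattice with the same Dynkin type and torsion group as $\bbZ\Sigma$. By \eqref{eq:lattices}, and since a Weyl group is transitive on bases, some marking $\phi$ maps $\Sigma$ onto these curves. Lemma~\ref{lem:contract} gives a configuration of some type $(\Sigma,T',u)$, where $T'$ has the same $v$ and $w$ as $T$. The members of $T'$ are flexible by Proposition~\ref{prop:necessary}. Composing $\phi$ with the element of $\mathsf W$ from Lemma~\ref{lem:symmetry} and applying Lemma~\ref{lem:contract} again, we get a configuration of type $\tau$.

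For the dimension, note that $F=F_\tau$ has $s=12-|\Sigma|-|T|-u$ entries. If $2u+3v+4w<12$, then $\calV_F$ has pure dimension $s$ by Proposition~\ref{prop:deform}(1). Otherwise \eqref{eq:degrees} fails, so one of $A,B$ is zero and the other has $s$ zeros of prescribed orders. Then $\calV_F$ has pure dimension $s+1$.

Let $\widetilde\calP$ be the smooth $20$-dimensional variety of B\'ezoutian configurations with a basis of the cubic forms vanishing on them. The invariants of ternary cubics give a morphism $\Psi\colon\widetilde\calP\to\calV$. A pair $(A,B)$ in its image determines $X$, which has finitely many markings. So it determines $\p$ up to finitely many $\mathrm{PGL}_3$-orbits. Given $\p$, there are finitely many choices of basis, because $\Delta$ has at least three distinct zeros and hence a finite stabilizer in $\mathrm{GL}_2$. All nonempty fibers of $\Psi$ thus have pure dimension $8=20-12$, so $\Psi$ is flat. It follows that the set $\calP_F$ of configurations with fiber list $F$ is locally closed of pure dimension $\dim\calV_F+4$.

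The set $\calP_F$ is a finite disjoint union of strata, so it suffices to show that each of them is closed in it. Let $\p\in\calP_F$ lie in the closure of $\calS_\tau$. By semicontinuity the roots of $\Sigma$ are effective on $X_\p$, and hence are sums of $(-2)$-curves. So $\bbZ\Sigma\subseteq\bbZ\Sigma_\p$. These lattices are isometric, hence equal. A root system has at most one base consisting of roots of positive degree, so $\Sigma=\Sigma_\p$. On the locus with diagram $\Sigma$, the degeneracy of the cubic of a given component is a closed condition. Since $F$ determines $|T|$ and $u$, the configuration $\p$ has type $\tau$.
\end{proof}

For a B\'ezoutian quatroid $\calQ$, the triple $(\calQ,\emptyset,0)$ is admissible. So $d_\calQ$ is the maximum of $d_\p$ on $\calS_\calQ$, which is its generic value \cite[Cor.~5.2]{BGS}. This recovers \cite[Thm.~6.13]{BGS}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
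Part (1) is Proposition~\ref{prop:count}. The second and third columns of Table~\ref{tab:big} are obtained by drawing the graphs of the $76$ representatives in \cite[Appendix]{BGS} and adding the orbit sizes given there. Among the representatives of Dynkin type $4\sA_1$ or $\sA_3+2\sA_1$, those with an even subset are $\calQ_{19}$, $\calQ_{60}$ and $\calQ_{48}$.

By Lemma~\ref{lem:diagram}, a configuration in $\calS_\calQ$ has diagram $\calQ$, or $\calQ\cup\{c_i\}$ for an index $i$ not used by $\calQ$. The orbits with an unused index are those numbered
\[
1,\ 2,\ 8,\ 9,\ 15,\ 17,\ 24,\ 25,\ 28,\ 30,\ 32,\ 43,\ 54,\ 60,\ 64,\ 70,\ 79.
\]
Adjoining $c_i$ adds a component $\sA_1$. The result is $(4\sA_1)'$ for $\calQ_{24}$, and the primitive $4\sA_1$ for $\calQ_{17}$ and $\calQ_{54}$. For each of these seventeen orbits, $(\calQ,T,0)$ is admissible whenever $|T|\le d_\calQ-2$. So a pinned rational cubic gives no new set of degenerate reducible cubics. Moreover, in characteristic zero, if $(\calQ,T,u)$ is admissible then so is $(\calQ,T,0)$.

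Hence the sets $T$ of degenerate reducible cubics which occur on $\calS_\calQ$ are those with $(\calQ,T,0)$ admissible. The fourth column counts them, and the fifth lists the values $d_\calQ-|T|$. The sum of the products of the third and fourth columns is $4723440$. The last column lists the values of the formula for $N_\p$ in Proposition~\ref{prop:count} on all admissible triples with diagram $\calQ$ or $\calQ\cup\{c_i\}$.
\end{proof}

\begin{example}
A configuration in $\calS_{\calQ_{60}}$ consists of the six vertices of a complete quadrilateral and two further points. Pair each of the four sides with the conic through the five points not on it. The lattice is $(4\sA_1)'$, and the condition $v\neq3$ is an incidence theorem: if three of the conics are tangent to their sides, then so is the fourth. This is why $d_\p$ skips the value $1$. For $\calQ_5$, whose lattice is the primitive $4\sA_1$, any three of the four tangencies can occur together, but all four cannot.
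\end{example}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{All certificates of non-rationality}
Following \cite[Sec.~7.1]{BGS}, a set of points lying on no rational cubic certifies that every irreducible cubic containing it is not rational. We can now list all such sets of at most eight points.

\begin{corollary}\label{cor:zero}
Over $\bbC$, a B\'ezoutian configuration with quatroid $\calQ$ lies on no rational cubic if and only if $d_\calQ$ of its reducible cubics are degenerate. The fiber lists of such configurations, and the dimensions of their strata, are exactly the following.
\begin{center}
\begin{tabular}{|c|l|}\hline
Dimension & Fiber lists\\ \hline
$10$ & $\I_2^6$\\
$9$ & $\I_4\I_2^4$,\quad $\III\,\I_3\I_2^3$,\quad $\III^2\I_2^3$,\quad $\III^4$\\
$8$ & $\I_3^4$,\quad $\IV\,\I_3^2\I_2$,\quad $\IV^3$,\quad $\III\,\I_4\I_3\I_2$,\quad $\III^2\I_4\I_2$,\\
 & $\III^3\I_3$,\quad $\IV\,\III^2\I_2$,\quad $\III^2\I_3^2$,\quad $\IV\,\III\,\I_3\I_2$,\quad $\IV^2\I_2^2$\\ \hline
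\end{tabular}
\end{center}
A set of at most seven points lies on no rational cubic if and only if it has four points on a line, or seven on a conic, or is a non-Fano configuration (the first seven points of $\calQ_{32}$).
\end{corollary}
\begin{proof}
For eight points, we list the admissible triples $(\calQ,T,0)$ with $|T|=d_\calQ$ and apply Theorem~\ref{thm:main}.

The three kinds of smaller sets lie on no rational cubic by \cite[Thm.~7.1]{BGS}. Conversely, let $Z$ be a set of at most seven points on no rational cubic, with no four on a line and no seven on a conic. Extend it by general points to a set $Z'$ of seven points. Four points of $Z'$ are in general position, so the $\mathrm{PGL}_3$-orbit of $Z'$ has dimension $8$. Adding a general eighth point gives a $10$-dimensional family of B\'ezoutian configurations with $d_\p=0$. By the table, its general member has lattice $6\sA_1$. The only such quatroid with an unused index is $\calQ_{32}$, and it uses the other seven. So $Z=Z'$ is a non-Fano configuration.
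\end{proof}

Only the three lists without additive fibers appear in \cite{BGS}. Each stratum of dimension $8$ consists of finitely many projective equivalence classes.

\begin{example}
The cubics through any eight points of the grid $\{-1,0,1\}^2$ are spanned by the asterisks $x^3-xz^2$ and $y^3-yz^2$. The pencil also contains the two cubics $(x\mp y)(x^2\pm xy+y^2-z^2)$. These four members have total multiplicity $4+4+2+2=12$. So no rational cubic contains eight points of the grid, although a generic configuration with the same quatroid lies on two.
\end{example}

\subsection{What is not covered}
We have not determined the irreducible components of the strata $\calS_\tau$. They are not needed for Problem~1, because the counts are constant on each stratum. We have also excluded characteristics $2$ and $3$, where the answer has a different form. For example, in characteristic $3$ the cubics $(\lambda x+y)^3-(\lambda^3x+y)z^2$ all contain the grid above, and they are cuspidal whenever $\lambda^3\ne\lambda$. The classifications of singular fibers in \cite{Lang,JLP} are the natural starting point in these characteristics.

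\clearpage
\section*{Appendix}

\begin{table}[!htbp]
\footnotesize
\begin{tabular}{|l|l|r|r|l|l|}\hline
Lattice & Orbits $\calQ_i$ of \cite{BGS} & Quatroids & Sets $T$ & Values of $d_\p$ & Values of $N_\p$\\ \hline\hline
$0$ & 1 & 1 & 1 & 12 & 6--12\\
$\sA_1$ & 2, 8 & 84 & 2 & 9, 10 & 5--10\\
$2\sA_1$ & 3, 9, 15 & 1890 & 4 & 6--8 & 4--8; also 3 if $i=9,15$\\
$3\sA_1$ & 4, 11, 16, 17, 24, 54 & 13860 & 8 & 3--6 & 2--6; also 1 if $i=24$\\
$4\sA_1$ & 5, 13, 20, 25, 28, 55 & 31185 & 15 & 1--4 & 1--4\\
$\sA_2$ & 10, 79 & 448 & 2 & 8, 9 & 4--9\\
$\sA_2+\sA_1$ & 12, 18, 70, 80 & 11760 & 4 & 5--7 & 3--7\\
$\sA_2+2\sA_1$ & 21, 26, 45, 56, 64, 71, 81 & 67200 & 8 & 2--5 & 2--5; also 1 if $i=64$\\
$\sA_2+3\sA_1$ & 29, 37, 43, 46, 58, 65, 73, 82 & 105840 & 15 & 0--3 & 0--3\\
$2\sA_2$ & 72, 74 & 10080 & 4 & 4--6 & 2--6\\
$2\sA_2+\sA_1$ & 47, 50, 75 & 50400 & 7 & 2--4 & 1--4\\
$2\sA_2+2\sA_1$ & 38, 39, 51, 76 & 65520 & 11 & 0--2 & 0--2\\
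$\sA_3$ & 77 & 840 & 1 & 8 & 4--8\\
$\sA_3+\sA_1$ & 68, 78 & 12600 & 2 & 5, 6 & 3--6\\
$\sA_3+2\sA_1$ & 44, 69 & 30240 & 4 & 2--4 & 1--4\\
$\sA_3+\sA_2$ & 67 & 10080 & 2 & 4, 5 & 2--5\\
$\sA_3+\sA_2+\sA_1$ & 42 & 20160 & 4 & 1--3 & 1--3\\ \hline
$(4\sA_1)'$ & 19, 60 & 2520 & 12 & 0, 2--4 & 0, 2--4; also 1 if $i=60$\\
$5\sA_1$ & 22, 30, 57, 61 & 22680 & 11 & 0--2 & 0--2\\
$\sA_2+4\sA_1$ & 31, 36, 66 & 20160 & 5 & 0, 1 & 0, 1\\
$(\sA_3+2\sA_1)'$ & 48 & 5040 & 4 & 2--4 & 2--4\\
$\sA_3+3\sA_1$ & 34, 49 & 25200 & 4 & 0--2 & 0--2\\
$\sA_3+\sA_2+2\sA_1$ & 35 & 10080 & 3 & 0, 1 & 0, 1\\ \hline
$3\sA_2$ & 52 & 3360 & 5 & 0, 2, 3 & 0, 2, 3\\
$3\sA_2+\sA_1$ & 40, 53 & 10080 & 4 & 0, 1 & 0, 1\\ \hline
$6\sA_1$ & 32, 59, 62 & 7560 & 1 & 0 & 0\\
$\sA_3+4\sA_1$ & 33 & 5040 & 1 & 0 & 0\\
$4\sA_2$ & 41 & 840 & 1 & 0 & 0\\ \hline
\end{tabular}
\caption{All counts of rational cubics on each B\'ezoutian quatroid stratum over $\bbC$, with multiplicity ($d_\p$) and without ($N_\p$). The fourth column gives, for one quatroid, the number of possible sets of degenerate reducible cubics. The four blocks have $G=0$, $\bbZ/2$, $\bbZ/3$, and $G$ not cyclic.}\label{tab:big}
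\end{table}

\end{document}
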